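# A short proof of an upper bound for the Turán number of the hexagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Islam, Mohapatra and Sen recently proved that $\mathrm{ex}(n,C_6)\le\alpha n^{4/3}+O(n)$, where $\alpha=0.6143\ldots$. We give a short, self-contained proof. It also lowers the constant to $(2/9)^{1/3}=0.6057\ldots$.

## 1. Introduction

Let $\mathrm{ex}(n,C_6)$ be the maximum number of edges in an $n$-vertex graph with no cycle of length six. Füredi, Naor and Verstraëte [2] proved that $\mathrm{ex}(n,C_6)>0.5338\,n^{4/3}$ for infinitely many $n$, and that $\mathrm{ex}(n,C_6)<0.6272\,n^{4/3}$ for all large $n$. To our knowledge, the best previous upper bound is the following.

**Theorem A** (Das, Islam, Mohapatra and Sen [1]). *For all sufficiently large $n$,*
$$\mathrm{ex}(n,C_6)\le \alpha n^{4/3}+O(n)<0.6144\,n^{4/3},$$
*where $\alpha$ is the unique root of $4\alpha^3(3/2)^{1-1/(2\alpha)}=1$ in $(1/2,2/3)$.*

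We prove a stronger statement.

**Theorem 1.** $\ \mathrm{ex}(n,C_6)\le (2/9)^{1/3}\,n^{4/3}+O(n^{7/6})$.

To deduce Theorem A, note that $\alpha<2/3$ gives
$$(3/2)^{1-1/(2\alpha)}<(3/2)^{1/4}<9/8,$$
so $\alpha^3>2/9$. Theorem 1 therefore gives $\mathrm{ex}(n,C_6)\le\alpha n^{4/3}$ for all large $n$, with no linear term. Also $\alpha<0.6144$, because the increasing function $4t^3(3/2)^{1-1/(2t)}$ equals $1.0004\ldots$ at $t=0.6144$.

**What is new.** The proof in [1], the only earlier one we know, rests on four results of [2]:

- a bound on the number of paths joining exceptional pairs of vertices;
- an orientation theorem;
- a bound on the maximum degree;
- the bound on the bipartite Turán number of $C_6$.

It combines them through a maximum cut, a logarithmic convexity estimate and a Taylor expansion.

We assume none of these results. We first delete the few edges that lie in many triangles. After that, all the structure we need follows from the fact that pairwise intersecting edges form a star or a triangle (Section 2). The bipartite bound, the cut and the optimization are replaced by one inequality, $(\lambda I-A)(\lambda I+2A)^2\succeq0$, where $A$ is the adjacency matrix and $\lambda$ is its largest eigenvalue (Section 3). The only outside facts used are the spectral theorem, that $\lambda$ has a nonnegative eigenvector, and that $\lambda$ lies between the average and the maximum degree.

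**Credit.** Counting paths of length three with the help of an orientation, and bounding the maximum degree in terms of the minimum degree, are ideas from [2]. From [1] we take the idea that the oriented count can be poor only when the graph is nearly bipartite. Our eigenvalue argument is in the spirit of Hoffman's ratio bound.

## 2. Walks of length three

In Sections 2 and 3, $L\ge3$ is an integer, and $G$ is a $C_6$-free graph with at most $n$ vertices and at least one edge, in which **every edge lies in fewer than $L$ triangles**. Walks are ordered sequences of vertices.

For an ordered pair $(x,a)$ of adjacent vertices, let
$$Q(x,a)=\{b:\ xabw\text{ is a 4-cycle for some }w\}.$$
Call $(x,a)$ *heavy* if $|Q(x,a)|>L$.

**Lemma 2.** *Suppose $(x,a)$ is heavy. Then $(a,x)$ is not heavy. Moreover, for every $b\in Q(x,a)$, the vertices $x$ and $b$ have exactly two common neighbours, and $(b,a)$ is heavy.*

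*Proof.* Consider the edges $bw$ for which $xabw$ is a 4-cycle. Any two of them meet, since disjoint ones $bw$ and $b'w'$ would give the hexagon $abwxw'b'$. They cover at least $|Q(x,a)|\ge4$ vertices, so they form a star. Let $c$ be its centre.

Every vertex of $Q(x,a)\setminus\{c\}$ is a common neighbour of $a$ and $c$. There are at least $L$ such vertices, so $a$ and $c$ are not adjacent. Hence every 4-cycle $xabw$ has $b\ne c$, and so has $w=c$.

It follows that $Q(a,x)=\{c\}$, and that for $b\in Q(x,a)$ the common neighbours of $x$ and $b$ are exactly $a$ and $c$. Finally, all vertices of $Q(x,a)\cup\{x\}$ are adjacent to both $a$ and $c$, so all of them except $b$ lie in $Q(b,a)$. Thus $|Q(b,a)|\ge|Q(x,a)|>L$. ∎

Orient the edges of $G$ so that $a\to x$ whenever $(x,a)$ is heavy. This is possible by Lemma 2. Give a walk $xaby$ of the undirected graph *weight* 2 if $x\to a$ and $y\to b$, and weight 1 otherwise.

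Call a walk $xab$ *bad* if one of the following holds:

- $b=x$;
- $b$ is adjacent to $x$;
- $b\in Q(x,a)$ and $(x,a)$ is not heavy.

For given $x$ and $a$, these cases allow at most $1$, $L-1$ and $L$ choices of $b$. Therefore
$$\text{each pair }(x,a)\text{ extends to at most }2L\text{ bad walks }xab. \tag{1}$$
The reverse of a bad walk is bad. Indeed, in the third case $x\in Q(b,a)$, so if $(b,a)$ were heavy, then $(x,a)$ would be heavy by Lemma 2.

Call a walk $xaby$ *good* if neither $xab$ nor $aby$ is bad. Reversal preserves both goodness and weight.

**Lemma 3.** *For all vertices $x,y$, the good walks from $x$ to $y$ have total weight at most 2.*

*Proof.* We may assume that there are at least two such walks. In a good walk $xaby$ we have $x\ne b$ and $a\ne y$. Also $x\ne y$, since $b$ is adjacent to $y$ but not to $x$. So good walks are paths.

Let $xaby$ and $xa'b'y$ be good. The vertices $a,a'$ are adjacent to $x$ and $b,b'$ are not, so $a\ne b'$ and $a'\ne b$. Since $xabyb'a'$ is not a hexagon, $a=a'$ or $b=b'$. This holds for any two of the walks, so either all have the same second vertex or all have the same third vertex. Reversing them if necessary, assume that all have the same third vertex $b$.

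Then $x$ and $b$ have at least two common neighbours, so each of our walks $xaby$ has $b\in Q(x,a)$. As $xab$ is not bad, $(x,a)$ is heavy. Hence $a\to x$, and the walk has weight 1. By Lemma 2, $x$ and $b$ have exactly two common neighbours, so there are only two walks. ∎

## 3. The eigenvalue bound

Let $A$ be the adjacency matrix of the undirected graph $G$, let $\lambda>0$ be its largest eigenvalue, and let $\Delta$ be the maximum degree.

**Lemma 4.** $\ \lambda^3\le \frac{16}{9}n+9L\Delta^2$.

*Proof.* Let $z$ be a nonnegative unit vector with $Az=\lambda z$. By Cauchy–Schwarz, $(\sum_x z_x)^2\le n$. Use the orientation to split $z=f+g$, where
$$f_a=\frac1\lambda\sum_{x:\,x\to a}z_x,\qquad g_a=\frac1\lambda\sum_{x:\,a\to x}z_x .$$
Both vectors are nonnegative. Each edge has exactly one direction, so
$$f^{\top}f\le f^{\top}z=\frac{z^{\top}Az}{2\lambda}=\frac12. \tag{2}$$

Let $\eta$ be the sum of $z_xz_y$ over all walks $xaby$ that are not good. Using symmetry under reversal, the inequality $2z_xz_b\le z_x^2+z_b^2$, and (1), we get
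$$\eta\le 2\sum_{xab\text{ bad}}z_x(Az)_b=2\lambda\sum_{xab\text{ bad}}z_xz_b\le2\lambda\sum_{xab\text{ bad}}z_x^2\le4L\Delta\lambda\le4L\Delta^2 .$$

We apply Lemma 3 twice. First sum $z_xz_y$ over all walks $xaby$, each counted with its weight. The unweighted sum is $z^{\top}A^3z=\lambda^3$, and the walks of weight 2 add a further $(\lambda f)^{\top}A(\lambda f)$. Hence
$$\lambda^3+\lambda^2f^{\top}Af\le2\Big(\sum_x z_x\Big)^2+2\eta\le2n+2\eta. \tag{3}$$
Next sum $f_xg_y$ over all walks $xaby$, without weights. Since $0\le f_xg_y\le z_xz_y$,
$$f^{\top}A^3g\le2\Big(\sum_x f_x\Big)\Big(\sum_y g_y\Big)+\eta\le\frac12\Big(\sum_x z_x\Big)^2+\eta\le\frac n2+\eta. \tag{4}$$

Every eigenvalue of $A$ is at most $\lambda$, so the matrix
$$(\lambda I-A)(\lambda I+2A)^2=\lambda^3I+3\lambda^2A-4A^3$$
is positive semidefinite. Also $f^{\top}A^3f=f^{\top}A^3(z-g)=\frac12\lambda^3-f^{\top}A^3g$. Thus (2), (3) and (4) give
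$$\begin{aligned}
0&\le\lambda^3f^{\top}f+3\lambda^2f^{\top}Af-2\lambda^3+4f^{\top}A^3g\\
&\le\tfrac12\lambda^3+3(2n+2\eta-\lambda^3)-2\lambda^3+(2n+4\eta)\\
&=8n+10\eta-\tfrac92\lambda^3 .
\end{aligned}$$
So $\lambda^3\le\frac{16}9n+\frac{20}9\eta\le\frac{16}9n+9L\Delta^2$. ∎

## 4. Proof of Theorem 1

Let $H$ be a $C_6$-free graph with $n$ vertices and $m$ edges, where $n$ is large. Put $L=\lceil n^{1/6}\rceil$.

The neighbourhood of a vertex $v$ contains no path on five vertices, since such a path would form a hexagon with $v$. So every nonempty subgraph of the neighbourhood has a vertex of degree at most 3, and the neighbourhood spans at most $3\deg(v)$ edges. Summing over $v$ counts each triangle three times, so $H$ has at most $2m$ triangles. Hence at most $6m/L$ edges lie in $L$ or more triangles. Delete these edges.

Among the subgraphs of the remaining graph, let $G$ have the largest average degree $d$. Then
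$$d\ge\Big(1-\frac6L\Big)\frac{2m}{n}. \tag{5}$$
The minimum degree of $G$ is at least $d/2$, since deleting a vertex of smaller degree would raise the average. We claim that
$$d^3\le\tfrac{16}{9}n+O(n^{5/6}). \tag{6}$$

We may assume $d\ge n^{1/3}$, so that $d/2-2L\ge n^{1/3}/3$ for large $n$. Let $\Delta$ be the maximum degree of $G$. By (1), at least $\Delta(d/2-2L)^2$ good walks start at a vertex of degree $\Delta$. By Lemma 3, at most $2n$ do. Hence $\Delta\le18n^{1/3}$, and $L\Delta^2=O(n^{5/6})$. Since $d\le\lambda$, Lemma 4 gives (6).

Combining (5) and (6),
$$m\le\big(1+O(n^{-1/6})\big)\,\frac n2\Big(\frac{16n}{9}\Big)^{1/3}=\Big(\frac29\Big)^{1/3}n^{4/3}+O(n^{7/6}).\qquad ∎$$
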